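# Sharp coefficient asymptotics for all divergent formal solutions of analytic differential equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kristiansen proved that the coefficients of the formal centre manifold of a planar analytic saddle-node of Poincaré rank one satisfy $(-1)^n\phi_n/\Gamma(n+a)\to S_\infty$. We extend this to every formal power series solution of every analytic system $x^{r+1}y'=f(x,y)$. The dimension and rank are arbitrary, and we assume no nonresonance, diagonalisability or invertibility. Either the series converges, or its coefficients have a complete asymptotic expansion with a nonzero leading term. The linearised equation determines this expansion up to finitely many constants. In particular, a divergent formal solution of any analytic differential equation has bounded gaps.

## 1. Known results

Consider the analytic saddle-node
$$x^2y'=-(1+ax)y+g(x,y),\qquad g(0,0)=g_y(0,0)=g_{xy}(0,0)=0. \tag{1}$$
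Extending [MRRS, KS], Kristiansen [Kr, Theorem 1.1] proved that its formal centre manifold $\sum\phi_nx^n$ satisfies $(-1)^n\phi_n/\Gamma(n+a)\to S_\infty$. Here $a$ must be read as the formal invariant; see Corollary 3(c). He asked whether $S_\infty=0$ forces convergence, and proposed an extension to higher rank.

We study an arbitrary formal solution $\phi=\sum_{n\ge1}\phi_nx^n\in x\mathbb C[[x]]^d$ of an arbitrary system
$$x^{r+1}y'=f(x,y),\qquad f\in\mathbb C\{x,y\}^d,\quad r\ge1. \tag{2}$$
The best previous results I know are the following.

* **General equations.** Formal solutions are Gevrey (Maillet [Mai], Malgrange [Mal]) and multisummable (Braaksma [Br], Ramis–Sibuya [RS]). Sibuya [Si] showed that the precise Gevrey order is zero or the reciprocal of a slope of the linearised equation; see [GG]. These theorems give no asymptotic formula for $\phi_n$.
* **Linear equations.** Ramis [Ra] determined the possible Gevrey orders and types. For polynomial coefficients, complete expansions come from the theory of linear recurrences [BT]. Immink [Im] relates coefficient asymptotics to Stokes multipliers through the Cauchy–Heine formula.
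* **Nonlinear systems of rank one.** For a diagonal nonresonant linear part, Costin and Costin–Kruskal [Co, CK] express the asymptotics through the Stokes constants of the eigenvalues of least modulus; see [CCK, §2]. When these constants vanish, that formula is only an upper bound. Kamimoto [Ka] proves resurgence for any invertible linear part.
* **Planar saddle-nodes.** These are classified by Martinet–Ramis [MR], and in rank one by Écalle's resurgence theory [Sa]. The planar saddle-node case of our results is also accessible from those theories, and I do not claim it as the advance.
* **Conditional results.** Bender [Be] and Borinsky [Bo] linearise the coefficients of nonlinear expressions in a series whose growth is assumed regular. Liu, Liu and Xin [LLX] recently treated differentially algebraic series with rational coefficients. They showed that if a suitably normalised ratio of consecutive coefficients has a positive limit, then the limit is algebraic.

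**What is new.** Theorems 1 and 2 give a complete expansion, and prove that it does not vanish, under the sole hypothesis that $\phi$ diverges. They cover resonances, Jordan blocks, nilpotent linear parts, ramification, several Gevrey levels, and vanishing leading Stokes constants. To my knowledge no asymptotic formula was known in this generality.

## 2. Statement of the results

We use the maximum norm. We write $u_n=O(n^{-\infty}v_n)$ if $u_n=O(n^{-A}v_n)$ for every $A$. Besides standard asymptotic analysis, the proofs use two published theorems.

**Fact A** (a consequence of multisummability [Br, RS]). There are $C,\kappa>0$ such that $|\phi_n|\le C^n n!^{\kappa}$ for all $n\geq1$.

**Fact B** (Hukuhara–Turrittin–Levelt; see [PS, Chapter 3]). For some integer $p\ge1$, with $x=t^p$, the linearised system $x^{r+1}u'=f_y(x,\phi(x))u$ has a formal fundamental matrix
$$H(t)\bigoplus_b e^{q_b(t)}t^{L_b},\qquad H\in GL_d(\mathbb C((t))),\qquad q_b=\sum_{j=1}^{k_b}q_{b,j}t^{-j}.$$
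Here $L_b$ is a Jordan block of size $d_b$, and $k_b\geq 0$ is the degree of $q_b$ in $1/t$. The same holds over $\overline{\mathbb Q}$ in place of $\mathbb C$.

Shifting the $L_b$ by an integer, we assume that $H=\sum_{j\ge0}H_jt^j$. The number $D=p^{-1}\sum_b k_bd_b$ is the *irregularity* of the linearised system.

An *envelope* and a *phase* are sequences of the respective forms
$$\mathcal E(n)=n!^{\,s}\,T^n\exp\Big(\sum_{j\geq1}\beta_jn^{\delta_j}\Big),\qquad \Theta(n)=\alpha n+\sum_{j\geq1}\alpha_jn^{\delta_j}+\alpha_0\log n .$$
The sums are finite, the coefficients are real, and $s\in\mathbb Q_{>0}$, $T>0$, $\delta_j\in\mathbb Q\cap(0,1)$, $\alpha\in[0,2\pi)$.

**Theorem 1.** *Let $\phi$ be a divergent formal solution of (2). There is an envelope $\mathcal E$ with the following properties.*

*(i) For every $A$, the sequence $\phi_n/\mathcal E(n)$ equals, up to $O(n^{-A})$, a finite linear combination of sequences $e^{i\Theta(n)}n^{\beta}(\log n)^{\ell}$, where $\Theta$ is a phase, $\beta\in\mathbb R$ and $\ell\in\{0,\dots,d-1\}$.*

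*(ii) There is $K$ such that, for all large $n$,*
$$\max_{0\le i<D}|\phi_{n+i}|\ge n^{-K}\mathcal E(n).$$

*(iii) There are $\beta,\ell$, distinct phases $\Theta_1,\dots,\Theta_m$ with $m\geq1$, and nonzero vectors $S_j\in\mathbb C^d$ such that*
$$\phi_n=\mathcal E(n)\,n^\beta(\log n)^\ell\Big(\sum_{j=1}^mS_je^{i\Theta_j(n)}+o(1)\Big).$$
*The sum in parentheses does not tend to zero.*

*(iv) The parameters $s,T$ of $\mathcal E$ come from one of the $q_b$: its leading term is $\gamma x^{-1/s}$, and $T=|s/\gamma|^s$.*

The expansion is explicit. A *mode* is a pair $\nu=(b,\zeta)$ with $k=k_b\ge1$ and $\zeta^k=-1/(kq_{b,k})$. Fix a value of $\log\zeta$, and for large $n$ put
$$I_\nu(n)=\int_{\zeta^{-1}\mathbb R_+}e^{q_b(t)}\,t^{L_b-n-1}\,dt .$$
Lemma 5 gives a polynomial $P_\nu$ of degree less than $k$, without constant term, such that
$$I_\nu(n)=e_\nu(n)\,n^{-\frac{k+1}{2k}}\,n^{-L_b/k}\,G_\nu(n),\qquad e_\nu(n)=n!^{1/k}\zeta^ne^{P_\nu(n^{1/k})}. \tag{3}$$
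Here $G_\nu(n)\sim\sum_{m\ge0}G_{\nu,m}n^{-m/k}$ with $G_{\nu,0}$ invertible. We call $E_\nu=|e_\nu|$ the envelope of $\nu$. We regard $\mathbb C^{d_b}$ as the $b$-th summand of $\mathbb C^d$.

**Theorem 2.** *Let $\phi$ diverge, and write $\psi(t)=\phi(t^p)=\sum\psi_nt^n$, so that $\phi_n=\psi_{pn}$. There are a nonempty set $\mathcal N$ of modes with a common envelope $E$, and nonzero vectors $c_\nu\in\mathbb C^{d_b}$ for $\nu=(b,\zeta)\in\mathcal N$, such that for every $A$ and every sufficiently large $J$,*
$$\psi_n=\sum_{\nu\in\mathcal N}\ \sum_{0\le j<J}H_jI_\nu(n-j)c_\nu+O(n^{-A}E(n)). \tag{4}$$
*Moreover, for some $J_0,K$ and all large $n$,*
$$\max_{|i|\le J_0}|\psi_{n+i}|\ge n^{-K}E(n). \tag{5}$$

**Corollary 3 (saddle-nodes).** *Suppose $f(0,0)=0$ and $f_y(0,0)$ is invertible. Let $\phi$ be the formal centre manifold.*

*(a) If $\phi$ diverges, Theorem 1 holds with $s=1/r$, $D=rd$ and $T=|\lambda|^{-1/r}$ for some eigenvalue $\lambda$ of $f_y(0,0)$.*

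*(b) Let $d=1$ and $f_y(x,\phi)=\sum\lambda_jx^j$. If $\phi$ diverges, then*
$$\phi_n=n!^{1/r}\,n^{-\frac{r+1}{2r}-\frac{\lambda_r}{r}}\sum_{\zeta}\zeta^ne^{P_\zeta(n^{1/r})}\big(S_\zeta+O(n^{-1/r})\big),$$
*where $\zeta$ runs over a nonempty set of roots of $\zeta^r=1/\lambda_0$ and every $S_\zeta\ne0$.*

*(c) For equation (1), put $a_*=a-g_x(0,0)g_{yy}(0,0)$ and $\sum H_jx^j=\exp\sum_{j\ge1}\lambda_{j+1}x^j/j$. There is a constant $S_\infty$ such that, for every $J$,*
$$(-1)^n\phi_n=S_\infty\sum_{j<J}(-1)^jH_j\,\Gamma(n+a_*-j)+O\big(|\Gamma(n+a_*-J)|\big).$$
*Moreover, $S_\infty=0$ if and only if $\phi$ converges.*

Part (c) contains the theorem of [Kr] and answers its Question I. The formal invariant $a_*$ equals $a$ exactly when $g_x(0,0)g_{yy}(0,0)=0$, as in the normal form used in [Kr].

**Corollary 4 (arbitrary scalar equations).** *Let $\phi\in\mathbb C[[x]]$ diverge and satisfy $G(x,\phi,\dots,\phi^{(m)})=0$, where $G$ is a nonzero analytic germ at $(0,\phi(0),\dots,\phi^{(m)}(0))$. Then (i)–(iii) of Theorem 1 hold for some $d$ and $D$. In particular:*

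*(a) the gaps between the indices of consecutive nonzero coefficients are bounded;*

*(b) for some rational $s>0$, the number $T=\limsup(|\phi_n|/n!^s)^{1/n}$ is finite and positive;*

*(c) if $G$ is a polynomial and all $\phi_n$ are algebraic, then $T$ is algebraic.*

Part (a) fails for convergent series, as Jacobi's $\sum x^{n^2}$ shows. Part (b) excludes every sequence growing like the Bell numbers, and so recovers Klazar's differential transcendence theorem [Kl]. Part (c) is a criterion of the type in [LLX], with no hypothesis that a ratio limit exists.

**Method.** The main difficulty is that nothing regular is known in advance about the size of $\phi_n$. We build a majorant from the sequence itself, and show that modulo negligible sequences the coefficients satisfy the linearised equation exactly. This step adapts the idea of [Be, Bo]. An argument at the indices where the majorant is attained then forces it to follow one of the envelopes $E_\nu$.

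## 3. Envelopes and model integrals

An envelope $E$ satisfies
$$\log\frac{E(n)}{E(n-1)}=s\log n+\log T+\sum_j\beta_j\big(n^{\delta_j}-(n-1)^{\delta_j}\big).$$
Comparing leading terms, and differentiating in $n$, gives two facts.

**(E1)** Envelopes are eventually increasing and are totally ordered. Of two distinct envelopes one is smaller, written $E'\prec E$, in the sense that for every real $A$ the sequence $n^AE'(n)/E(n)$ eventually decreases to $0$.

**(E2)** If $\sigma<s$ and $K\in\mathbb R$, then $n^{-\sigma}\dfrac{n^KE(n)}{(n-1)^KE(n-1)}$ is eventually increasing. Indeed, its logarithmic derivative is $(s-\sigma+o(1))/n$.

**Lemma 5.** *Formula (3) holds. For large $n$,*
$$(n-L_b)I_\nu(n)+\sum_{j=1}^{k_b}jq_{b,j}I_\nu(n+j)=0. \tag{6}$$
*Let $W_b(n)$ be the square block matrix with entries $I_\nu(n+i)$, with rows indexed by $0\le i<k_b$ and columns by the modes $\nu=(b,\zeta)$. Then, for some $K$,*
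$$W_b(n)=V_b(n)\operatorname{diag}(E_\nu(n)),\qquad V_b(n)^{\pm1}=O(n^K). \tag{7}$$

*Proof.* Drop the index $b$. Put $\varepsilon=n^{-1/k}$ and $t=\zeta^{-1}\varepsilon e^{-u}$. Then
$$I_\nu(n)=(\zeta/\varepsilon)^{n-L}\int_{\mathbb R}e^{n\Phi(u,\varepsilon)}e^{-uL}\,du,\qquad \Phi=u-\frac{e^{ku}}k+\sum_{j=1}^{k-1}q_j\zeta^j\varepsilon^{k-j}e^{ju}.$$
On $\mathbb R$, the function $\Phi(\cdot,0)$ has its unique maximum at $0$, with value $-1/k$ and second derivative $-k$. This critical point continues to a critical point $u(\varepsilon)$, analytic in $\varepsilon$.

For large $n$ the integrand decays at both ends of the strip $|\operatorname{Im}u|\le\pi/(4k)$. So we may move the contour to $u(\varepsilon)+\mathbb R$. There
$$\Phi(u(\varepsilon)+v,\varepsilon)-\Phi(u(\varepsilon),\varepsilon)=v+\sum_{j=1}^k a_j(\varepsilon)(e^{jv}-1),$$
where $a_k\to-1/k$ and the other $a_j\to0$ as $\varepsilon\to0$. The real part is at most $-c\min(v^2,|v|)$ for some $c>0$, uniformly for small $\varepsilon$. This follows near $v=0$ from Taylor's formula, for large $|v|$ from the displayed expression, and elsewhere by compactness.

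Laplace's method now gives, uniformly in $\varepsilon$,
$$\int e^{n\Phi}e^{-uL}du\sim e^{n\Phi(u(\varepsilon),\varepsilon)}\,n^{-1/2}\sum_{m\ge0}C_m(\varepsilon)n^{-m},$$
with $C_m$ analytic and $C_0(0)=\sqrt{2\pi/k}\,\mathrm{Id}$. Write
$$\Phi(u(\varepsilon),\varepsilon)=-\frac1k+\sum_{m\ge1}\Phi_m\varepsilon^m,\qquad P_\nu(X)=\sum_{m=1}^{k-1}\Phi_mX^{k-m}.$$
Stirling's formula yields (3).

Integrating $\frac{d}{dt}(e^{q}t^{L-n})$ along the ray gives (6).

All matrices in (3) are polynomials in $L$, so they commute. Hence $I_\nu(n+i)I_\nu(n)^{-1}=(\zeta n^{1/k})^i(\mathrm{Id}+o(1))$, and
$$W_b(n)=\operatorname{diag}(n^{i/k})\,\big((\zeta^i\,\mathrm{Id})_{i,\zeta}+o(1)\big)\operatorname{diag}(I_\nu(n)).$$
The middle factor tends to an invertible block Vandermonde matrix. With (3), this proves (7). ∎

## 4. Exact linearisation

In Sections 4–6 we assume that $\phi$ diverges. Put $\theta=t\,d/dt$, $R=pr$ and $F(t,y)=pf(t^p,y)$. Then
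$$\theta\psi=t^{-R}F(t,\psi). \tag{8}$$
Fix $\sigma>0$ such that $\sigma R<1$ and $\sigma k_b<1$ for all $b$.

**Lemma 6.** *The sequence $(|\psi_n|/n!^\sigma)^{1/n}$ is unbounded.*

This is a weak form of Sibuya's theorem. We give a direct proof.

*Proof.* Suppose $|\psi_n|\le C^nn!^\sigma$, and choose $\sigma'\in(\sigma,1/R)$. For an integer $m\geq1$ and $\eta\in(0,1]$, put
$$w_n=\prod_{j=1}^n\max(m,\eta j)^{\sigma'},\qquad \|u\|_\eta=\sum_{n\geq0}|u_n|/w_n .$$
Since $w_iw_j\le w_{i+j}$, this norm is submultiplicative. So there are $\delta,C_1>0$, depending only on $F$, such that $\|F(t,\psi)\|_\eta\le C_1$ whenever $\|\psi\|_\eta\le\delta$ and $m^{-\sigma'}\le\delta$.

By dominated convergence, $\|\psi\|_\eta$ is finite and continuous in $\eta$, and $\|\psi\|_1\to0$ as $m\to\infty$.

Equation (8) says that $n\psi_n=[t^{n+R}]F(t,\psi)$. For $n\le m$ the weight $w_n$ does not depend on $\eta$. For $n>m$ we have $w_{n+R}/w_n\le(n+R)^{\sigma'R}$. Thus, once $m$ is fixed large enough, $\|\psi\|_\eta\le\delta$ implies
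$$\|\psi\|_\eta\le\|\psi\|_1+C_1\sup_{n>m}\frac{(n+R)^{\sigma'R}}n\le\frac\delta2 .$$
By continuity from $\eta=1$, we get $\|\psi\|_\eta\le\delta/2$ for all $\eta$. Letting $\eta\to0$ gives $|\psi_n|\le\delta m^{\sigma'n}$, contradicting divergence. ∎

### The record majorant

For a sequence $a_n\ge0$, define
$$\rho_n[a]=\max\Big(1,\ \max_{1\le m\le n}(a_m/m!^\sigma)^{1/m}\Big),\qquad M_n[a]=n!^\sigma\rho_n[a]^n .$$
Call $n$ a *record* of $a$ if $\rho_n[a]>\rho_{n-1}[a]$. We have $a_n\le M_n[a]$, with equality at records. Also
$$M_n[a]\ge n^\sigma\rho_n[a]\,M_{n-1}[a],\quad\text{with equality if $n$ is not a record.} \tag{9}$$

Write $\rho_n$ and $M_n$ for these quantities when $a_n=|\psi_n|$. By Lemma 6, $\rho_n\to\infty$, so there are infinitely many records. By Fact A, $\rho_n=O(n^\kappa)$. By (9),
$$M_{n-j}=O(n^{-\sigma j}M_n)\quad\text{for each fixed }j\ge0. \tag{10}$$

### A space of asymptotic classes

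For $K\in\mathbb Z$, let $\mathcal D_K$ be the space of $u\in\mathbb C((t))$ with $u_n=O(M_{n-K})$ as $n\to\infty$. These spaces decrease with $K$, and
$$t\mathcal D_K=\mathcal D_{K+1},\qquad \theta\mathcal D_K\subset\mathcal D_{K-\lceil1/\sigma\rceil}.$$
Put $\mathcal Q=\bigcup_K\mathcal D_K\big/\bigcap_K\mathcal D_K$, and write $[u]$ for the class of $u$. Take the images of the $\mathcal D_K$ as basic neighbourhoods of $0$. This topology is Hausdorff, and $t^{\pm1}$ and $\theta$ are continuous.

If $u^{(j)}\in\mathcal D_{K+j}$ for $j\ge0$, then $\sum_j[u^{(j)}]$ converges. To see this, use (10) to choose $n_j>j+|K|$ such that
$$|u^{(j)}_n|\le2^{-j}M_{n-K-j+1}\quad\text{for }n\ge n_j.$$
Put $v_n=\sum_{j:\,n_j\le n}u_n^{(j)}$. Then $v-\sum_{j<J}u^{(j)}\in\mathcal D_{K+J-1}$ for every $J$, as required.

For any $h=\sum h_jt^j\in\mathbb C((t))$ we may therefore define
$$h\cdot[u]=\sum_jh_j[t^ju].$$
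If $h\in t^j\mathbb C[[t]]$, this operation maps the image of $\mathcal D_K$ into that of $\mathcal D_{K+j}$. The module axioms and the Leibniz rule for $\theta$ hold for Laurent polynomials $h$, and extend by continuity. So $\mathcal Q$ is a differential module over $\mathbb C((t))$.

No growth condition is imposed on $h$, and $h\cdot[u]$ need not be the class of the product series $hu$.

**Lemma 7.** *We have $F(t,\psi)\in\mathcal D_0^d$ and $[F(t,\psi)]=F_y(t,\psi)\cdot[\psi]$.*

*Proof.* Write $F_y(t,\psi)=\sum B_jt^j$. Fix $J\geq1$, let $n\ge3J$, and put $\chi=\sum_{m\le n-J}\psi_mt^m$. Terms quadratic in $\psi-\chi$ have order greater than $n$. Taylor's formula at $\psi$ therefore gives
$$[t^n]F(t,\psi)=\sum_{j<J}B_j\psi_{n-j}+[t^n]F(t,\chi). \tag{11}$$

The coefficient of $t^m$ in $t$, and in each component of $\chi$, has modulus at most $m!^\sigma\rho_{n-J}^m$. Since $F$ converges, there are $C_1,C_2$ depending only on $F$ such that
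$$|[t^n]F(t,\chi)|\le C_1\rho_{n-J}^n\,\Sigma,\qquad \Sigma=\sum_{l\geq1}\ \sum_{\substack{m_1+\dots+m_l=n\\1\le m_i\le n-J}}\ \prod_{i=1}^l\big(C_2\,m_i!^\sigma\big).$$

Let $\Sigma_a$ be the corresponding sum over all compositions of $a$, with no upper bound on the parts, and set $\Sigma_0=1$. By dominated convergence we can choose an integer $h$, independent of $J$, with
$$C_2\sum_{m\ge1}\binom{m+h}{h}^{-\sigma}\le\frac12.$$
The weights $w_m=((m+h)!/h!)^\sigma$ satisfy $w_iw_j\le w_{i+j}$, and $m!^\sigma=w_m\binom{m+h}{h}^{-\sigma}$. Hence
$$\Sigma_a\le w_a\sum_{l\geq0}2^{-l}\le2(a+1)^{h\sigma}a!^\sigma .$$

Split each composition in $\Sigma$ at the first part $m$ at which the partial sum reaches or exceeds $n/2$. The parts before it and after it have totals $a\le n/2$ and $a'\le n/2$. The largest of $a,m,a'$ lies in $[J,n-J]$, so $a!\,m!\,a'!\le J!\,(n-J)!$. Summing over $a$ and $a'$ gives
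$$\Sigma=O\big(n^{2+2h\sigma}(n-J)!^\sigma\big).$$

For $0\le K\le J$ we have $\rho_{n-J}^n\le\rho_{n-K}^{n-K}\rho_n^K$. Therefore
$$[t^n]F(t,\chi)=O\big(n^{2+2h\sigma+\kappa K-\sigma(J-K)}M_{n-K}\big).$$
For fixed $K$ and all large $J$, the exponent of $n$ is negative. By (11), we then have $F(t,\psi)-\sum_{j<J}B_jt^j\psi\in\mathcal D_K^d$. This proves both claims. ∎

By (8) and Lemma 7,
$$\theta[\psi]=\mathbf A\cdot[\psi],\qquad \mathbf A=t^{-R}F_y(t,\psi).$$
Fact B says that $\theta H=\mathbf AH-H\Lambda$, where $\Lambda=\bigoplus_b(\theta q_b+L_b)$. Choose a series $z$ with
$$[z]=H^{-1}\cdot[\psi],\qquad\text{so that}\qquad[\psi]=H\cdot[z]. \tag{12}$$
The Leibniz rule gives $\theta[z]=\Lambda\cdot[z]$. Since $\Lambda$ is a Laurent polynomial, (10) shows that the block components of $z$ satisfy
$$(n-L_b)z^b_n+\sum_{j=1}^{k_b}jq_{b,j}z^b_{n+j}=O(n^{-\infty}M_n). \tag{13}$$

## 5. Proof of Theorem 2

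**Step 1: variation of constants.** If $k_b=0$, then (13) gives $z^b_n=O(n^{-\infty}M_n)$. If $k_b\ge1$, use (7) to define $c_\nu(n)$ for large $n$ by
$$z^b_{n+i}=\sum_{\nu=(b,\zeta)}I_\nu(n+i)\,c_\nu(n),\qquad0\le i<k_b. \tag{14}$$
By (6) and (13), this identity also holds for $i=k_b$, up to $O(n^{-\infty}M_n)$. Subtract it from (14) at $n+1$, and invert $W_b(n+1)$ using (7). We obtain
$$E_\nu(n)\,|c_\nu(n+1)-c_\nu(n)|=O(n^{-\infty}M_n). \tag{15}$$

**Step 2: a second majorant.** By (12), there is a fixed $J$ with
$$\psi_n=\sum_{0\leq j<J}H_jz_{n-j}+O(M_{n-1}).$$
By (15), for each fixed $j\geq0$,
$$E_\nu(n-j)|c_\nu(n-j)|\le E_\nu(n)|c_\nu(n)|+O(n^{-\infty}M_n).$$
Combine these with (7), (10) and (14). We find $K$ such that, for large $n$,
$$|\psi_n|\le\tfrac12\omega_n+\tfrac12M_n,\qquad\text{where }\ \omega_n=n^K\max_\nu E_\nu(n)|c_\nu(n)|.$$
An empty maximum means $0$, and we set $\omega_n=0$ for small $n$.

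At every large record of $|\psi_n|$ we have $|\psi_n|=M_n$, hence $\omega_n\ge M_n$. Since $\rho_n$ is constant between records, $\rho_n[\omega]\ge\rho_n$ for all large $n$. Put $N_n=M_n[\omega]$. Then $N_n\ge M_n$ for large $n$, and $\omega$ has infinitely many records.

**Step 3: the majorant follows a mode.** Call $\nu$ *active* if $E_\nu(n)c_\nu(n)$ is not $O(n^{-\infty}N_n)$. At a large record of $\omega$ we have $\omega_n=N_n$, so the maximum defining $\omega_n$ is attained at an active mode. In particular, active modes exist.

Let $E$ be the largest envelope of an active mode, and put
$$\mu_n=\frac{n^{K+1}E(n)}{(n-1)^{K+1}E(n-1)} .$$
We claim that
$$N_n\le\mu_nN_{n-1}\quad\text{for all large }n. \tag{16}$$

First let $n$ be a large record of $\omega$, and let $\nu$ be an active mode attaining the maximum. By (15),
$$N_n=n^KE_\nu(n)|c_\nu(n)|\le\frac{n^KE_\nu(n)}{(n-1)^KE_\nu(n-1)}\big(1+O(n^{-\infty})\big)N_{n-1}.$$
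By (E1), the fraction is at most $(1-1/n)\mu_n$. So (16) holds at $n$. With (9), this also gives $\rho_n[\omega]\le n^{-\sigma}\mu_n$ at every large record.

Now let $n$ be large and not a record, and let $m<n$ be the last record before it. By (9) and (E2),
$$\frac{N_n}{N_{n-1}}=n^\sigma\rho_m[\omega]\le n^\sigma m^{-\sigma}\mu_m\le\mu_n .$$
This proves (16).

Thus $N_n/(n^{K+1}E(n))$ is eventually nonincreasing. In particular,
$$M_n\le N_n=O(n^{K+1}E(n)). \tag{17}$$

**Step 4: the constants.** There are three cases.

* *$E_\nu\succ E$.* The mode is inactive, so (17) gives $E_\nu(n)c_\nu(n)=O(n^{-\infty}E(n))$.

* *$E_\nu\prec E$.* By (15) and (17), the increments of $c_\nu(n)$ are $O(n^{-A}E(n)/E_\nu(n))$ for every $A$. By (E1), this bound eventually increases to infinity. Summing gives $c_\nu(n)=O(n^{1-A}E(n)/E_\nu(n))$. So again $E_\nu(n)c_\nu(n)=O(n^{-\infty}E(n))$.

* *$E_\nu=E$.* By (15) and the monotonicity from Step 3, for all $m\ge n$ with $n$ large,
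$$|c_\nu(m+1)-c_\nu(m)|\le C_A\,m^{K+1-A}\frac{N_n}{n^{K+1}E(n)} .$$
So $c_\nu(n)$ has a limit $c_\nu$, and
$$E(n)\,|c_\nu(n)-c_\nu|=O(n^{-\infty}N_n).$$
If $c_\nu=0$, this says that $\nu$ is inactive.

Some mode with envelope $E$ is active. Hence $\mathcal N=\{\nu:E_\nu=E,\ c_\nu\ne0\}$ is nonempty. By (14) and (17),
$$z_n=\sum_{\nu\in\mathcal N}I_\nu(n)c_\nu+O(n^{-\infty}E(n)).$$
By (10), (12) and (17), for every $A$ and all large $J$,
$$\psi_n=\sum_{j<J}H_jz_{n-j}+O(n^{-A}E(n)),\qquad z_n=\sum_{j<J}(H^{-1})_j\psi_{n-j}+O(n^{-A}E(n)).$$
The first identity gives (4).

For $\nu=(b,\zeta)\in\mathcal N$, relations (7) and (14) and the fact that $c_\nu\ne0$ give $\max_{0\le i<k_b}|z_{n+i}|\ge n^{-K'}E(n)$ for some $K'$ and all large $n$. The second identity, with $A$ sufficiently large, now gives (5). ∎

## 6. Proof of Theorem 1

All modes in $\mathcal N$ have the same $k$, $|\zeta|$ and $\operatorname{Re}P_\nu(n^{1/k})$. Let $\xi_b$ be the eigenvalue of $L_b$. Consider the sequences
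$$e_\nu(n)\,n^{-\frac{k+1}{2k}-\frac{\xi_b}k}(\log n)^l,\qquad \nu=(b,\zeta)\in\mathcal N,\quad0\le l<d_b. \tag{18}$$
There are at most $\sum_b k_bd_b=pD$ of them. By (3), each component of $H_jI_\nu(n-j)c_\nu$ is a combination of these sequences whose coefficients have asymptotic expansions in $n^{-j/k}\mathbb C[[n^{-1/k}]]$.

**Parts (i) and (iv).** Replace $n$ by $pn$ in (4) and apply Stirling's formula. This gives (i) with
$$\mathcal E(n)=n!^{p/k}\,(p|\zeta|^k)^{pn/k}\exp\operatorname{Re}P_\nu\big((pn)^{1/k}\big).$$
The ratio $E(pn)/\mathcal E(n)$ is asymptotic to a positive constant times a power of $n$.

We have $s=p/k$. The leading term of $q_b$ is $\gamma x^{-1/s}$ with $\gamma=q_{b,k}$, and $p|\zeta|^k=|s/\gamma|$. This proves (iv).

**Part (ii).** Let $\mathcal V$ be the space of scalar sequences that are $O(n^AE(n))$ for some $A$, modulo those that are $O(n^{-\infty}E(n))$. It is a vector space over $\mathbb K=\mathbb C((n^{-1/k}))$: a formal series acts by multiplication by any sequence having it as asymptotic expansion. The shift $(\tau v)_n=v_{n+1}$ is a bijection of $\mathcal V$, semilinear for the automorphism $n\mapsto n+1$ of $\mathbb K$.

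The span $V$ of the sequences (18) is stable under $\tau$ and has dimension at most $pD$. Each component $v$ of $(\psi_n)$ lies in $V$, because the coefficients of the terms in (4) are formally summable over $j$.

The span of $v,\tau v,\dots,\tau^{pD-1}v$ is therefore stable under $\tau$. Being finite-dimensional, it is also stable under $\tau^{-1}$. So for each fixed $i\in\mathbb Z$ there is $K_i$ with
$$|\psi_{n+i}|\le n^{K_i}\max_{0\le j<pD}|\psi_{n+j}|+O(n^{-\infty}E(n)).$$
With (5), this gives $\max_{0\le j<pD}|\psi_{n+j}|\ge n^{-K}E(n)$ for some $K$ and all large $n$. Replace $n$ by $pn$. Since $\psi_m=0$ unless $p\mid m$, part (ii) follows.

**Part (iii).** Apply (i) with $A>K$, where $K$ is as in (ii), and collect equal terms. By (ii), some term with $\beta\ge-K$ has a nonzero coefficient. Keeping the terms with lexicographically largest $(\beta,\ell)$ gives the stated formula.

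It remains to show that the oscillating sum does not tend to zero. Let $\Theta$ be the difference of two distinct phases, and let $\alpha\in(-2\pi,2\pi)$ be its coefficient of $n$. We claim that
$$X_N=\sum_{n\le N}e^{i\Theta(n)}/n=o(\log N).$$

If $\alpha\ne0$, then $\Theta(n+1)-\Theta(n)\to\alpha$. Shifting the index gives $X_N=e^{i\alpha}X_N+o(\log N)$, and the claim follows.

If $\alpha=0$, then $X_N=\int_1^Ne^{i\Theta(u)}du/u+O(1)$, because the integrand has an integrable derivative. The function $1/(u\Theta'(u))$ is eventually monotone and bounded, so integration by parts shows that the integral is bounded.

Consequently, in the Euclidean norm,
$$\frac1{\log N}\sum_{n\le N}\frac1n\Big\|\sum_jS_je^{i\Theta_j(n)}\Big\|^2\longrightarrow\sum_j\|S_j\|^2>0 .\qquad∎$$

**Sharpness.** Every mode occurs. Indeed, by (6), for large $n_0$ the series $\sum_{n\ge n_0}I_\nu(n)c\,t^n$ solves $\theta y=(\theta q_b+L_b)y+\text{polynomial}$. So the stretched exponentials, logarithms and oscillations cannot be removed from Theorem 1.

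The window length $D$ in (ii) cannot be reduced in general. The equation $x^{r+1}y'=y-x^r$ has $D=r$, and its formal solution is a divergent series in $x^r$.

## 7. Proofs of the corollaries

**Proof of Corollary 3.** (a) Each block provides a solution $e^{q_b}t^{\xi_b}h(t)$ of the linearised system, with $h\ne0$ a vector of Laurent series. Insert it and compare lowest-order terms. This shows that $x^{r+1}dq_b/dx$ has no pole, and that its constant term is an eigenvalue $\lambda$ of $f_y(0,0)$. Since $\lambda\ne0$, the leading term of $q_b$ is $-\lambda x^{-r}/r$. Now apply Theorem 1.

(b) Direct integration gives $p=1$ and
$$q=-\sum_{j<r}\frac{\lambda_j}{r-j}x^{j-r},\qquad L=\lambda_r,\qquad H=\exp\sum_{j\ge1}\frac{\lambda_{r+j}}jx^j .$$
Insert (3) into (4).

(c) Here $\phi_1=g_x(0,0)$, so $\lambda_0=-1$ and $\lambda_1=-a_*$. There is a single mode, and $I_\nu(n)$ is a nonzero constant times $(-1)^n\Gamma(n+a_*)$. If $\phi$ diverges, apply (4) with sufficiently many terms and absorb those with $j\geq J$ into the error. This gives the formula with $S_\infty\ne0$. If $\phi$ converges, the formula holds with $S_\infty=0$. ∎

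**Proof of Corollary 4.** Choose the equation with $m$ minimal. Suppose that all derivatives $\partial_{y_m}^jG$ vanished along $\phi$. By Taylor's formula, $G(x,\phi,\dots,\phi^{(m-1)},y_m)$ would vanish identically as a series in $x$ and $y_m-\phi^{(m)}(0)$. A nonzero coefficient of $G$ in powers of $y_m-\phi^{(m)}(0)$ would then give an equation of lower order. For $m=0$ it would be a nonzero function of $x$ equal to zero. Both are impossible.

Replacing $G$ by one of these derivatives, we may thus assume that $G$ vanishes along $\phi$ and $G_{y_m}$ does not.

Let $Y$ be $(\phi,\dots,\phi^{(m)})$ minus its constant term. Differentiating the equation gives an analytic system
$$u(x,Y)\,Y'=h(x,Y),$$
where the scalar series $u(x,Y(x))$ has finite order $v$. Write $Y=P+x^{v+1}Z$, where $P$ is the Taylor polynomial of $Y$ of degree $v+1$. As a function of $x$ and $Z$, we have $u(x,P+x^{v+1}Z)=x^vU(x,Z)$ with $U(0,0)\ne0$. Therefore
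$$x^{2v+2}Z'=\frac{x\,h(x,P+x^{v+1}Z)}{U(x,Z)}-x^{v+1}\big(P'+(v+1)x^vZ\big),$$
which has the form (2).

Properties (i) and (ii) of Theorem 1 are preserved by a fixed shift of the index, so they pass from $Z$ to $Y$. The $n$-th coefficient of $\phi^{(i)}$ is $(n+1)\cdots(n+i)\phi_{n+i}$. Hence they pass to $\phi$, with $D+m$ in place of $D$. Part (iii) was deduced from (i) and (ii) alone. Statements (a) and (b) follow.

For (c), the coefficients of a polynomial equation of given order and degree solve a homogeneous linear system over $\overline{\mathbb Q}$. So they may be chosen algebraic. Carry out the reduction above with $m$ minimal among such polynomial equations. The resulting linearised system is defined over $\overline{\mathbb Q}$. By Fact B, the number $\gamma$ in Theorem 1(iv) is algebraic, and hence so is $T=|s/\gamma|^s$. ∎

## References

[Be] E. A. Bender, An asymptotic expansion for the coefficients of some formal power series, *J. London Math. Soc.* (2) 9 (1975), 451–458.

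[BT] G. D. Birkhoff, W. J. Trjitzinsky, Analytic theory of singular difference equations, *Acta Math.* 60 (1933), 1–89.

[Bo] M. Borinsky, Generating asymptotics for factorially divergent sequences, *Electron. J. Combin.* 25 (2018), P4.1.

[Br] B. L. J. Braaksma, Multisummability of formal power series solutions of nonlinear meromorphic differential equations, *Ann. Inst. Fourier* 42 (1992), 517–540.

[Co] O. Costin, On Borel summation and Stokes phenomena for rank-1 nonlinear systems of ordinary differential equations, *Duke Math. J.* 93 (1998), 289–344.

[CCK] O. Costin, R. D. Costin, M. Kohut, Rigorous bounds of Stokes constants for some nonlinear ODEs at rank one irregular singularities, arXiv:math/0608316.

[CK] O. Costin, M. D. Kruskal, On optimal truncation of divergent series solutions of nonlinear differential systems; Berry smoothing, *Proc. R. Soc. Lond. A* 455 (1999), 1931–1956.

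[GG] R. R. Gontsov, I. V. Goryuchkina, An analytic proof of the Malgrange–Sibuya theorem on the convergence of formal solutions of an ODE, arXiv:1311.6416.

[Im] G. K. Immink, A note on the relationship between Stokes multipliers and formal solutions of analytic differential equations, *SIAM J. Math. Anal.* 21 (1990), 782–792.

[Ka] S. Kamimoto, Resurgent functions and nonlinear systems of differential and difference equations, arXiv:1610.05881.

[Kl] M. Klazar, Bell numbers, their relatives, and algebraic differential equations, *J. Combin. Theory Ser. A* 102 (2003), 63–87.

[Kr] K. U. Kristiansen, Improved Gevrey-1 estimates of formal series expansions of center manifolds, arXiv:2410.08088.

[KS] K. U. Kristiansen, P. Szmolyan, Analytic weak-stable manifolds in unfoldings of saddle-nodes, *Nonlinearity* 38 (2025), 025019.

[LLX] F. Liu, J. Liu, G. Xin, Two families of Young tableaux with periodic walls: Counting formulas and differential transcendence, arXiv:2610.35067.

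[Mai] E. Maillet, Sur les séries divergentes et les équations différentielles, *Ann. Sci. École Norm. Sup.* (3) 20 (1903), 487–518.

[Mal] B. Malgrange, Sur le théorème de Maillet, *Asymptotic Anal.* 2 (1989), 1–4.

[MR] J. Martinet, J.-P. Ramis, Problèmes de modules pour des équations différentielles non linéaires du premier ordre, *Publ. Math. IHÉS* 55 (1982), 63–164.

[MRRS] F. Merle, P. Raphaël, I. Rodnianski, J. Szeftel, On the implosion of a compressible fluid I, *Ann. of Math.* 196 (2022), 567–778.

[PS] M. van der Put, M. F. Singer, *Galois Theory of Linear Differential Equations*, Springer, 2003.

[Ra] J.-P. Ramis, Théorèmes d'indices Gevrey pour les équations différentielles ordinaires, *Mem. Amer. Math. Soc.* 48 (1984), no. 296.

[RS] J.-P. Ramis, Y. Sibuya, A new proof of multisummability of formal solutions of non linear meromorphic differential equations, *Ann. Inst. Fourier* 44 (1994), 811–848.

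[Sa] D. Sauzin, Mould expansions for the saddle-node and resurgence monomials, arXiv:0712.2337.

[Si] Y. Sibuya, *Linear Differential Equations in the Complex Domain: Problems of Analytic Continuation*, Amer. Math. Soc., 1990, Appendix 2.
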